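\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pow}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\GBC}{\mathsf{GBC}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
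\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Pretameness, the forcing theorem, and proper classes that become sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work over models of G\"odel-Bernays set theory with a set-like global well-order in which the power set axiom fails. We show that a notion of class forcing is pretame if and only if none of its dense extensions turns a proper class into a set. This removes two hypotheses from a theorem of Holy, Krapf and Schlicht, and the remaining ones cannot be omitted. We then answer their question whether the forcing theorem prevents proper classes from becoming sets. It does not, even if all classes are definable. Over models of $V=L$ with their definable classes, there is a counterexample exactly if there is a largest cardinal and this cardinal is regular. This classification extends to models of $\GCH$ without $0^\#$, and it fails at a limit of $\omega$ measurable cardinals.
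\end{abstract}

\maketitle

\section{Introduction}

In the absence of the power set axiom, a proper class of the ground model can be the value of a set-sized name in a class forcing extension. This was discovered by Holy, Krapf and Schlicht \cite{HKS19}, who used it to characterize pretameness. Their result \cite[Theorem 7.4]{HKS19} applies to models of $\GBC^-$ that have a largest cardinal, and to forcing notions that satisfy the forcing theorem. It says that such a forcing notion is pretame if and only if none of its dense extensions turns a proper class into a set.

We first prove this equivalence for \emph{every} notion of class forcing, over \emph{every} model of $\GBC^-$ in which the power set axiom fails (Theorem \ref{thm:pretame}). In fact, if $\PP$ is not pretame, then each class of bounded rank is turned into a set by some dense extension of $\PP$. The equivalence is false whenever the power set axiom holds. It can also fail if the global well-order is not required to be set-like (Example \ref{ex:namba}), so it does not extend to $\GB^-$.

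We then turn to \cite[Question 8.1]{HKS19}, which asks whether the forcing theorem itself keeps proper classes from becoming sets. If the ground model has enough classes to carry out class recursions, then all forcing notions satisfy the forcing theorem (see \cite{GHHSW}), and the answer is negative for a trivial reason. The substantial case is that of models with few classes, above all those with only the definable ones. Over these, the example in \cite[Section 7]{HKS19} fails to satisfy the forcing theorem. Let us call a notion of class forcing a \emph{counterexample} if it satisfies the forcing theorem and turns a proper class into a set. Consider a model of $\GBC^-$ with a largest cardinal $\kappa$, in which all smaller cardinals have power sets. We show the following.
\begin{enumerate}
\item If $\kappa$ is regular, then there is a counterexample (Corollary \ref{cor:regular}). This includes all models of $\GBC^-$ in which every set is countable.
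\item If $\kappa$ is singular and $0^\#$ does not exist, then there is a counterexample if and only if the infinitary truth predicate of the model is one of its classes (Theorem \ref{thm:singular}). In particular, there is none if all classes are definable.
\item If $\kappa$ is the limit of $\omega$ measurable cardinals, then there is a counterexample (Theorem \ref{thm:measurable}). So the assumption on $0^\#$ cannot be dropped from (2).
\end{enumerate}
This settles the question for every model of $V=L$, with any collection of classes (Corollary \ref{cor:class}). For arbitrary models of $\GB^-$, we obtain an exact criterion in terms of infinitary truth (Theorem \ref{thm:criterion}), but no classification in terms of cardinals.

The connection between forcing relations and truth predicates that underlies this criterion goes back to \cite{HKLNS}, \cite{HKS19} and \cite{GHHSW}. The proof of (1) adapts the classical construction of a Luzin set. That of (2) uses the methods of Jensen's covering theorem to show that every proper class of subsets of $\kappa$ generates all subsets of $\kappa$ by means of a single set of infinitary Borel maps.

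\section{Basic Definitions and Notation}

Our setting is that of \cite{HKS19}. Throughout, $\MM=\langle M,\C\rangle$ is a countable transitive model of $\GB^-$, that is, of G\"odel-Bernays set theory with Collection, but without choice and power set. The theory $\GBC^-$ adds that there is a well-order of $M$ in $\C$ whose proper initial segments are sets. Sets, classes, ordinals and cardinals are those of $\MM$ unless we say otherwise. In particular, $\Pow(A)$ is the class of all subsets of $A$ in $M$. We will freely use recursions whose values are sets, which are available in $\GB^-$. A \emph{hierarchy} is an increasing sequence $\langle C_\alpha\mid\alpha\in\On\rangle\in\C$ of sets with union $M$. Every model of $\GBC^-$ has one.

A \emph{notion of class forcing} is a partial order $\PP\in\C$ with a weakest condition $\one$. A filter is \emph{generic} if it meets all dense classes. Names are elements of $M$, and a condition $p$ \emph{forces} a statement if the statement holds in the extension by each generic filter containing $p$. The \emph{forcing theorem} for $\PP$ says, for each first-order formula with class name parameters, that its forcing relation is in $\C$ and that each instance true in a generic extension is forced by a member of the generic filter.

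We say that $\PP$ \emph{turns $X\in\C$ into a set} if $\sigma^G=X$ for some name $\sigma\in M$ and some generic $G$. The rank of $\sigma^G$ is at most that of $\sigma$, so such an $X$ has bounded rank. We call $\QQ$ a \emph{dense extension} of $\PP$ if $\C$ contains a dense embedding of $\PP$ into $\QQ$. Finally, $\PP$ is \emph{pretame} if for every $p$ and every sequence $\langle D_i\mid i\in I\rangle\in\C$ of dense classes with $I\in M$, there are $q\le p$ and $\langle d_i\mid i\in I\rangle\in M$ such that each $d_i\subseteq D_i$ is predense below $q$.

We need three known results, all of which hold over $\GB^-$.
\begin{enumerate}
\item[(F1)] If the forcing relation for $v_0=v_1$ is in $\C$, then $\PP$ satisfies the forcing theorem \cite[Theorem 4.3]{HKLNS}.
\item[(F2)] Consider the formulae built from $\check q\in\dot G$, $\sigma\in\tau$ and $\sigma=\tau$ by negation and set-sized conjunction and disjunction. If $\PP$ satisfies the forcing theorem, then the class of pairs $\langle p,\varphi\rangle$ such that $p$ forces such a formula $\varphi$ is in $\C$ \cite[Lemma 5.2]{HKLNS}.
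\item[(F3)] A pretame forcing turns no proper class into a set \cite[Lemma 6.8]{HKS19}.
\end{enumerate}

We also use a variant of the method of adding suprema from \cite{HKS18}. Let $\langle U_j\mid j\in J\rangle\in\C$, with $J\in M$, be a sequence of open subclasses of $\PP\setminus\{\one\}$. For each nonempty $U_j$, add a new condition $q_j<\one$ which lies above the members of $U_j$ and is incomparable with all other conditions. The result $\QQ$ is a dense extension of $\PP$. If $G'$ is $\QQ$-generic, then $G=G'\cap\PP$ is $\PP$-generic, and $q_j\in G'$ if and only if $G$ meets $U_j$. We say that $\QQ$ arises by \emph{adding conditions for the $U_j$}. When writing down names, we omit all pairs involving a $q_j$ for which $U_j$ is empty.

\section{Characterizing pretameness}

In this section, we characterize pretameness without assuming the forcing theorem or a largest cardinal. The first lemma is a version of \cite[Lemma 2.7]{HKS18} that makes no use of the forcing relation.

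\begin{lemma}\label{lem:surj}
Suppose that $\MM$ has a hierarchy and that $\PP$ is not pretame. Then there are $p\neq\one$, a set $I$ and a sequence $\langle B_{i,\gamma}\mid i\in I,\gamma\in\On\rangle\in\C$ of open classes of extensions of $p$ with the following property. For every generic $G\ni p$, the relation $\{\langle i,\gamma\rangle\mid G\cap B_{i,\gamma}\ne\emptyset\}$ is a function from $I$ onto $\On$.
\end{lemma}

\begin{proof}
Let $p$ and $\langle D_i\mid i\in I\rangle$ witness that $\PP$ is not pretame. By extending $p$, we may assume that $p\ne\one$. Let $A_{i,\alpha}$ consist of those $q\le p$ that extend a member of $D_i\cap C_\alpha$ and are incompatible with all members of $D_i\cap C_\beta$ for $\beta<\alpha$. These classes are open. Members of $A_{i,\alpha}$ and $A_{i,\alpha'}$ are incompatible if $\alpha\neq\alpha'$. Moreover $\bigcup_\alpha A_{i,\alpha}$ is dense below $p$: given $q\le p$, consider the least $\alpha$ such that $q$ is compatible with a member of $D_i\cap C_\alpha$.

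For $q\le p$, let $Z(q)$ be the class of $\alpha$ such that $q$ has an extension in $\bigcup_{i\in I}A_{i,\alpha}$. If $Z(q)\subseteq\beta$, then each $D_i\cap C_\beta$ is predense below $q$, contrary to the choice of $p$. So $Z(q)$ is unbounded. By Collection, there is a continuous increasing sequence $\langle\nu_\xi\mid\xi\in\On\rangle$ with $\nu_0=0$ such that $Z(q)$ meets $[\nu_\xi,\nu_{\xi+1})$ for all $q\le p$ in $C_\xi$. Let $c\colon\On\to\On$ take each value unboundedly often, and put
\[B_{i,\gamma}=\bigcup\{A_{i,\alpha}\mid\exists\xi\ (c(\xi)=\gamma\wedge\nu_\xi\le\alpha<\nu_{\xi+1})\}.\]
For each $i$, a generic $G\ni p$ meets exactly one $B_{i,\gamma}$. For each $\gamma$, the class $\bigcup_iB_{i,\gamma}$ is dense below $p$, since every $q\le p$ lies in some $C_\xi$ with $c(\xi)=\gamma$.
\end{proof}

\begin{lemma}\label{lem:names}
Suppose that $\MM$ has a hierarchy and that $\PP$ is not pretame. Let $X\in\C$ have bounded rank, and suppose that some $e\in\C$ maps $\On$ onto the least transitive class $T\supseteq X$. Then some dense extension of $\PP$ turns $X$ into a set.
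\end{lemma}

\begin{proof}
Take $p$, $I$ and the $B_{i,\gamma}$ from Lemma \ref{lem:surj}, and let $\rho$ exceed all ranks of elements of $T$. For $i,j\in I$ and $\beta<\rho$, add conditions $q_i$ and $q_{i,j,\beta}$ for the open classes
\[U_i=\bigcup\{B_{i,\gamma}\mid e(\gamma)\in X\},\qquad
U_{i,j,\beta}=\bigcup\{B_{i,\gamma}\cap B_{j,\delta}\mid e(\delta)\in e(\gamma)\wedge\rank e(\delta)=\beta\}.\]
By recursion on $\alpha\le\rho$, define
\[\tau_{i,\alpha}=\{\langle\tau_{j,\beta},q_{i,j,\beta}\rangle\mid j\in I,\ \beta<\alpha\},\qquad\text{and let}\quad\sigma=\{\langle\tau_{i,\rho},q_i\rangle\mid i\in I\}.\]
Let $G\ni p$ be generic for the extended forcing. Composing $e$ with the surjection from Lemma \ref{lem:surj} gives a surjection $F\colon I\to T$. We have $q_i\in G$ if and only if $F(i)\in X$. Similarly, $q_{i,j,\beta}\in G$ if and only if $F(j)$ is an element of $F(i)$ of rank $\beta$. Since $T$ is transitive and $F$ is onto, induction on $\alpha$ shows that $\tau_{i,\alpha}^G=F(i)$ whenever $\rank F(i)\le\alpha$. Hence $\sigma^G=X$.
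\end{proof}

\begin{theorem}\label{thm:pretame}
Let $\MM$ be a model of $\GBC^-$ in which the power set axiom fails. The following are equivalent for every notion of class forcing $\PP$.
\begin{enumerate}
\item $\PP$ is pretame.
\item No dense extension of $\PP$ turns a proper class into a set.
\item There is a class of bounded rank that no dense extension of $\PP$ turns into a set.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\pi\colon\PP\to\QQ$ be a dense embedding in $\C$. For (2), it suffices by (F3) to see that $\QQ$ is pretame. Given $q\in\QQ$ and dense classes $\langle D_i\mid i\in I\rangle$ in $\QQ$, let $D_i'$ be the dense class of all $r\in\PP$ such that $\pi(r)$ extends a member of $D_i$. Find $p$ with $\pi(p)\le q$ and sets $d_i'\subseteq D_i'$ that are predense below $p$. Collection yields $\langle d_i\mid i\in I\rangle\in M$ with $d_i\subseteq D_i$ such that each member of $\pi[d_i']$ extends one of $d_i$. Then each $d_i$ is predense below $\pi(p)$.

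Some $\Pow(A)$ is a proper class, and it has bounded rank, so (2) implies (3). Since every nonempty class is an image of $\On$, Lemma \ref{lem:names} shows that (3) implies (1).
\end{proof}

If the power set axiom holds, then all classes of bounded rank are sets, and (2) is true even of the non-pretame forcing $\Col(\omega,\On)$. So over models of $\GBC^-$, the equivalence of (1) and (2) holds \emph{exactly} when the power set axiom fails. We next show that an arbitrary global well-order is not enough.

\begin{example}\label{ex:namba}
Let $N_0$ be a countable transitive model of $\ZFC+\GCH$, and let $\PP$ be its Namba forcing. In $N_0$, this has size at most $\aleph_3$, preserves $\omega_1$ and adds a cofinal map $\omega\to\omega_2$ \cite[Theorem 28.10]{Jech}. Let $N$ be obtained from $N_0$ by adding $\aleph_3$ Cohen reals. Then $\PP$ preserves $\omega_1$ over $N$, as one sees by forcing with $\PP$ first and adding the Cohen reals afterwards.

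Let $M=(H_{\omega_1})^N$, and let $\C$ consist of all subsets of $M$ in $N$. Then $\MM\models\GB^-$, the power set axiom fails, and $\C$ contains a well-order of $M$. Since $M$ has size $\aleph_3$ in $N$, we may assume that $\PP\in\C$. Let $D_n$ be the class of conditions deciding the $n$-th value of the cofinal map. If each $D_n$ had a countable subset that is predense below a fixed condition, that condition would force the map to be bounded. So $\PP$ is not pretame.

Now let $\QQ$ be a dense extension of $\PP$, and let $G$ be $\QQ$-generic over $\MM$. Then $G$ is generic over $N$, and $N[G]$ has the same $\omega_1$ as $N$. Every name in $M$ has a value that is countable in $N[G]$, while every proper class of $\MM$ is uncountable there. So $\QQ$ turns no proper class into a set.
\end{example}

\section{Infinitary truth}

In this section, we reduce the existence of a counterexample to a problem that does not mention forcing.

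\begin{definition}
For a set $A$, the formulae of $\LL_A$ are built in $M$ from the atomic formulae $a\in v_n$, for $a\in A$ and $n<\omega$, by negation, set-sized disjunction and the quantifiers $\exists v_n$. For a class $X\subseteq\Pow(A)$, we write $X\models\varphi[s]$ if $\varphi$ holds under the assignment $s$ when the quantifiers range over $X$. Let $\Sat(X)$ be the collection of all $\langle\varphi,s\rangle$ such that $s$ is a finite assignment into $X$ covering the free variables of $\varphi$, and $X\models\varphi[s]$.
\end{definition}

Here satisfaction is evaluated outside of $\MM$, and $\Sat(X)$ need not be in $\C$. For quantifier-free formulae, however, satisfaction is definable over $M$ by recursion. Note that $v=w$ is expressed by a quantifier-free formula, and that we can substitute a fixed subset of $A$ for a variable by replacing atomic formulae with their truth values.

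The next argument generalizes the proof of \cite[Theorem 7.2]{HKS19}.

\begin{lemma}\label{lem:ftsat}
If $\PP$ satisfies the forcing theorem and turns a proper class into a set, then there are a set $A$ and a proper class $X\subseteq\Pow(A)$ with $\Sat(X)\in\C$.
\end{lemma}

\begin{proof}
Let $\sigma^G=Z$ be a proper class. By the forcing theorem, some $p\in G$ forces $\sigma=\check Z$. The least transitive class $T\supseteq Z$ has bounded rank, so there is a least $\alpha$ such that $X=\{x\in T\mid\rank x\le\alpha\}$ is a proper class. By Collection, $A=\{x\in T\mid\rank x<\alpha\}$ is a set, and $X=T\cap\Pow(A)$.

Let $I$ be the set of nonempty finite sequences $c=\langle\langle\tau_1,p_1\rangle,\dots,\langle\tau_k,p_k\rangle\rangle$ with $\langle\tau_1,p_1\rangle\in\sigma$ and $\langle\tau_{i+1},p_{i+1}\rangle\in\tau_i$. Put $\tau_c=\tau_k$, and let $\chi_c$ be the formula
\[\bigwedge_{i\le k}\check p_i\in\dot G\ \wedge\bigwedge_{\langle\rho,r\rangle\in\tau_c}(\check r\in\dot G\to\rho\in\check A).\]
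For every generic filter containing $p$, the values of those $\tau_c$ for which $\chi_c$ holds are exactly the elements of $X$. Given an $\LL_A$-formula $\varphi$ and an assignment $u$ of names to its free variables, define $\varphi^u$ by commuting with the connectives and letting
\[(a\in v)^u=(\check a\in u(v)),\qquad(\exists v\,\varphi)^u=\bigvee_{c\in I}\bigl(\chi_c\wedge\varphi^{u[v\mapsto\tau_c]}\bigr).\]
Let $G'\ni p$ be generic, and suppose that $u$ evaluates under $G'$ to an assignment $s$ into $X$. By induction, $\varphi^u$ holds under $G'$ if and only if $X\models\varphi[s]$. Thus $\langle\varphi,s\rangle\in\Sat(X)$ if and only if $p$ forces $\varphi^u$, where $u(v)$ is the check name for $s(v)$. Now apply (F2).
\end{proof}

For a nonempty class $X\subseteq\Pow(A)$, let $\Col(\omega,X)$ consist of the finite partial functions from $\omega$ to $X$. Let $\QQ_X$ arise from it by adding conditions $q_{n,a}$ for the classes $\{s\mid n\in\dom s\wedge a\in s(n)\}$, where $n<\omega$ and $a\in A$. This is a variant of the forcing in \cite[Section 7]{HKS19}.

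\begin{lemma}\label{lem:satft}
$\QQ_X$ turns $X$ into a set. If $\Sat(X)\in\C$, then $\QQ_X$ satisfies the forcing theorem.
\end{lemma}

\begin{proof}
A generic $G$ gives a surjection $g\colon\omega\to X$, and $\tau_n=\{\langle\check a,q_{n,a}\rangle\mid a\in A\}$ evaluates to $g(n)$. So $\{\langle\tau_n,\one\rangle\mid n<\omega\}$ evaluates to $X$.

Regard $g$ as an assignment to the variables $v_n$. For each condition $q$, there is an obvious quantifier-free formula $\Phi_q$ such that $q\in G$ if and only if $g$ satisfies $\Phi_q$. By recursion on names, let $\Phi_{\sigma\in\tau}=\bigvee_{\langle\rho,q\rangle\in\tau}(\Phi_q\wedge\Phi_{\sigma=\rho})$ and
\[\Phi_{\sigma=\tau}=\bigwedge_{\langle\rho,q\rangle\in\sigma}(\Phi_q\to\Phi_{\rho\in\tau})\wedge\bigwedge_{\langle\rho,q\rangle\in\tau}(\Phi_q\to\Phi_{\rho\in\sigma}).\]
Then $\sigma^G=\tau^G$ if and only if $g$ satisfies $\Phi_{\sigma=\tau}$.

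For quantifier-free $\Phi$ and finite $u\subseteq\omega$, we define a formula $\Phi^u$ with free variables among the $v_n$ for $n\in u$. Let $(a\in v_n)^u$ be $a\in v_n$ if $n\in u$, and the empty disjunction otherwise. Let
\[\Bigl(\bigvee_i\Phi_i\Bigr)^u=\bigvee_i\Phi_i^u,\qquad(\neg\Phi)^u=\bigwedge_{w\supseteq u\text{ finite}}\forall\langle v_n\mid n\in w\setminus u\rangle\,\neg\Phi^w.\]
For $s\in\Col(\omega,X)$, write $s\Vdash^*\Phi$ if $X\models\Phi^{\dom s}[s]$. If $\Sat(X)\in\C$, this relation is in $\C$. It persists to extensions of $s$, and $s\Vdash^*\neg\Phi$ if and only if no extension $s'$ of $s$ satisfies $s'\Vdash^*\Phi$. So $\{s\mid s\Vdash^*\Phi\text{ or }s\Vdash^*\neg\Phi\}$ is a dense class. By induction on $\Phi$, it follows that $g$ satisfies $\Phi$ if and only if $s\Vdash^*\Phi$ for some finite $s\subseteq g$. Therefore $q$ forces $\sigma=\tau$ if and only if no $s\le q$ in $\Col(\omega,X)$ satisfies $s\Vdash^*\neg\Phi_{\sigma=\tau}$. Now apply (F1).
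\end{proof}

The two lemmata yield the promised criterion.

\begin{theorem}\label{thm:criterion}
Over any $\MM\models\GB^-$, some notion of class forcing satisfies the forcing theorem and turns a proper class into a set if and only if there are a set $A$ and a proper class $X\subseteq\Pow(A)$ with $\Sat(X)\in\C$.\qed
\end{theorem}

We will verify that $\Sat(X)\in\C$ by eliminating quantifiers. A \emph{coding of relations on $X$} is a class of codes $c$, each with an associated relation $[c]\subseteq X^k$ for some $k=k(c)$, such that $k(\cdot)$ and the relation $\vec x\in[c]$ are in $\C$.

\begin{lemma}\label{lem:coding}
Let $\MM\models\GBC^-$. Suppose that there is a coding of relations on $X$ which includes all relations defined by quantifier-free formulae. Suppose that the coded relations are closed under complements, permutations of coordinates, adding dummy coordinates, projections, and unions over sets of codes of the same arity. Then $\Sat(X)\in\C$.
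\end{lemma}

\begin{proof}
By recursion, assign to each formula with finitely many free variables the least code for the relation that it defines on $X$. This is a recursion with set values. Each step is first-order, since it asks for the least code of a complement, union or projection of relations whose codes are already given.
\end{proof}

\section{How to turn a proper class into a set and keep the forcing theorem}

In this section, we assume that $\MM\models\GBC^-$ and give two constructions of a proper class $X$ with $\Sat(X)\in\C$. The first one produces an analogue of a Luzin set, and starts from the following assumption.
\begin{enumerate}
\item[$(*)$] There is a nonempty atomless partial order $\RR\in M$ such that for each $r\in\RR$ and each set of dense subsets of $\RR$, some filter in $M$ contains $r$ and meets all of them.
\end{enumerate}
We say that a tuple $\langle g_1,\dots,g_k\rangle$ of filters \emph{meets} $U\subseteq\RR^k$ if $g_1\times\dots\times g_k$ does.

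\begin{lemma}\label{lem:luzin}
Assume $(*)$. There is an injective sequence $\langle g_\alpha\mid\alpha\in\On\rangle\in\C$ of filters on $\RR$ with the following properties.
\begin{enumerate}
\item Each $r\in\RR$ belongs to $g_\alpha$ for unboundedly many $\alpha$.
\item For each dense open set $D\subseteq\RR^k$, there is $\gamma$ such that every $k$-tuple of distinct filters $g_\alpha$ with $\alpha\ge\gamma$ meets $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subseteq\RR^k$ be dense open and $j\le k$. Call a $j$-tuple $\vec g$ of filters \emph{good for $D$} if
\[D[\vec g\,]=\{\vec s\in\RR^{k-j}\mid\exists\vec r\in g_1\times\dots\times g_j\ \ \vec r\,^\frown\vec s\in D\}\]
is dense. The empty tuple is good, and a $k$-tuple is good if and only if it meets $D$. If $\vec g$ is good and $j<k$, then for each $\vec t\in\RR^{k-j-1}$, the set
\[E(D,\vec g,\vec t\,)=\{r\mid\exists\vec s\le\vec t\ \ r^\frown\vec s\in D[\vec g\,]\}\]
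is dense. If a filter $g$ meets these sets for all $\vec t$, then $\vec g\,^\frown g$ is good.

Enumerate $M$ in order type $\On$, and let $\langle r_\alpha\mid\alpha\in\On\rangle$ list each element of $\RR$ unboundedly often. Let $g_\alpha$ be the least filter that contains $r_\alpha$ and meets the following dense sets: the sets $\RR\setminus g_\beta$ for $\beta<\alpha$, and all $E(D,\vec g,\vec t\,)$ where $D$ is among the first $\alpha$ elements of $M$ and $\vec g$ is a good tuple of earlier filters. Then the sequence is injective and (1) holds. If $D$ is among the first $\gamma$ elements of $M$, then by induction on their length, all tuples of length at most $k$ with increasing indices $\ge\gamma$ are good for $D$. Applying this to the finitely many permuted copies of $D$ gives (2).
\end{proof}

\begin{theorem}\label{thm:luzin}
If $(*)$ holds, then some notion of class forcing satisfies the forcing theorem and turns a proper class into a set.
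\end{theorem}

\begin{proof}
Let $X=\{g_\alpha\mid\alpha\in\On\}\subseteq\Pow(\RR)$ and $X_\gamma=\{g_\alpha\mid\alpha<\gamma\}$. By Theorem \ref{thm:criterion} and Lemma \ref{lem:coding}, it suffices to show that the relations on $X$ defined by quantifier-free formulae are closed under projections.

Say that $\gamma$ \emph{works} for a quantifier-free $\psi(v_1,\dots,v_l)$ if there is an open set $U\subseteq\RR^l$ such that for all distinct $z_1,\dots,z_l\in X\setminus X_\gamma$, $\psi(\vec z)$ holds if and only if $\vec z$ meets $U$. We claim that all large $\gamma$ work, and define $U$ by recursion on $\psi$. For $r\in v_i$, take $\{\vec s\mid s_i\le r\}$. For a disjunction, take the union, and use Collection to bound the ordinals involved. For the negation of a formula with open set $U$, take the set $U'$ of tuples with no extension in $U$, and apply Lemma \ref{lem:luzin}(2) to $U\cup U'$.

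Now fix a quantifier-free $\psi(v_1,\dots,v_k,v)$. An \emph{instance over $\gamma$} arises by substituting elements of $X_\gamma$ for some variables and renaming, possibly identifying, the others. Each instance uses finitely many elements of $X_\gamma$. So by closing off in $\omega$ steps, we find a $\gamma$ that works for all instances over $\gamma$. Let $Z$ be the set consisting of $X_\gamma$ and, for each $r\in\RR$, the first $k+1$ elements of $X\setminus X_\gamma$ that contain $r$. We claim that over $X$,
\[\exists v\,\psi(\vec v,v)\quad\text{is equivalent to}\quad\bigvee_{z\in Z}\psi(\vec v,z)\vee\bigvee_{i\le k}\psi(\vec v,v_i).\]
Suppose that $\psi(\vec x,y)$ holds, where $y\notin X_\gamma$ is not an entry of $\vec x$. Let $\vec z$ list the distinct entries of $\vec x$ outside of $X_\gamma$. Then $\psi(\vec x,v)$ has the form $\psi'(\vec z,v)$ for an instance $\psi'$ over $\gamma$. So $\vec z\,^\frown y$ meets the open set for $\psi'$, say in $\vec r\,^\frown r$. Choose $y'\in Z\setminus X_\gamma$ that contains $r$ and is not an entry of $\vec z$. Then $\vec z\,^\frown y'$ meets the same open set, so $\psi(\vec x,y')$ holds.
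\end{proof}

\begin{corollary}\label{cor:regular}
Suppose that $\MM\models\GBC^-$ has a regular largest cardinal $\kappa\geq\omega$, and that $\Pow(\lambda)$ is a set for all $\lambda<\kappa$. Then some notion of class forcing satisfies the forcing theorem and turns a proper class into a set.
\end{corollary}

\begin{proof}
The tree $2^{<\kappa}$ is a set. It witnesses $(*)$, as it is ${<}\kappa$-closed and every set has size at most $\kappa$.
\end{proof}

For the second construction, suppose that the largest cardinal $\kappa$ is the limit of an increasing sequence $\langle\kappa_n\mid n<\omega\rangle$ of cardinals with normal measures $\mathcal U_n\in M$. Put $\kappa_{-1}=0$. We regard members of $\Pi=\prod_n\kappa_n$ as subsets of $\omega\times\kappa$. Given $\vec A\in\prod_n\mathcal U_n$, we say that $\vec z\in\Pi^k$ \emph{follows $\vec A$ from $m$} if $z_1(n)<\dots<z_k(n)$ are elements of $A_n$ for all $n\ge m$. We call $\vec z\res m=\langle z_1\res m,\dots,z_k\res m\rangle$ a \emph{stem} of length $m$. The next lemma is a form of the Prikry property of diagonal Prikry forcing; compare the Baire property studied in \cite{DIL}.

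\begin{lemma}\label{lem:prikry}
For each quantifier-free $\psi(v_1,\dots,v_k)$ with $k\geq1$, there are $\vec A\in\prod_n\mathcal U_n$ and a set $T$ of stems such that whenever $\vec z$ follows $\vec A$ from $m$, $\psi(\vec z)$ holds if and only if $\vec z\res m\in T$.
\end{lemma}

\begin{proof}
For $\langle n,\xi\rangle\in v_i$, remove $\xi$ from $A_n$ and let $T$ consist of the stems $\vec s$ with $\langle n,\xi\rangle\in s_i$. For a negation, take the complement of $T$. Let $\psi=\bigvee_{i<\kappa}\psi_i$, with witnesses $\vec A^i$ and $T_i$. Put $B_n=\kappa_n\cap\bigcap_{i<\kappa_{n-1}}A^i_n$, and let $T^*$ contain a stem of length $m$ if that stem lies in $T_i$ for some $i<\kappa_{m-1}$. If $\vec z$ follows $\vec B$ from $m$, then $\psi(\vec z)$ holds if and only if $\vec z\res m'\in T^*$ for some $m'\ge m$.

Fix a stem $\vec s$ of length $m$, and $m'\ge m$. Membership in $T^*$ of extensions of $\vec s$ gives a colouring of $\prod_{m\le n<m'}[\kappa_n]^k$. It is constant on a product of measure one sets, by Rowbottom's theorem applied from the top coordinate downwards. For each $n$, there are fewer than $\kappa_n$ pairs $\langle\vec s,m'\rangle$ with $m\le n$. So we can shrink $\vec B$ to an $\vec A$ that is homogeneous for all of these colourings. Let $T$ consist of those $\vec s$ for which the constant value is ``in $T^*$'' for some $m'$.
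\end{proof}

We also need the back-and-forth analysis of the ordinals, which goes back to Karp \cite{Karp}. Let $\Lambda$ be an infinite power of $\omega$. For $\xi=\Lambda\cdot a+r$ with $r<\Lambda$, let $[\xi]_\Lambda=\Lambda\cdot\min(a,1)+r$. The \emph{$\Lambda$-type} of a finite tuple of ordinals records the order of its entries and $0$, together with $[\xi]_\Lambda$ for each gap $\xi$ between two of these; the gap between $\alpha$ and $\alpha+\xi$ is $\xi$. There is only a set of $\Lambda$-types. The $\Lambda$-type determines the types for all smaller $\Lambda$, and the values of all entries below $\Lambda$.

\begin{lemma}\label{lem:karp}
If $\vec\alpha$ and $\vec\alpha'$ have the same $\Lambda\omega$-type, then for every $\beta$ there is $\beta'$ such that $\vec\alpha^\frown\beta$ and $\vec\alpha'^\frown\beta'$ have the same $\Lambda$-type.
\end{lemma}

\begin{proof}
Since $[\xi_1+\xi_2]_\Lambda$ depends only on $[\xi_1]_\Lambda$ and $[\xi_2]_\Lambda$, it suffices to consider consecutive gaps. If no entry exceeds $\beta$, copy the last gap. Otherwise $\beta$ splits a gap $\xi$ as $\xi_1+\xi_2$, and we have to split the corresponding gap $\xi'$. If $\xi<\Lambda\omega$, then $\xi'=\xi$. If not, then $\xi=\eta+r$ and $\xi'=\eta'+r$, where $\eta,\eta'$ are nonzero multiples of $\Lambda\omega$. If $\xi_1=\eta+r_1$, take $\xi_1'=\eta'+r_1$. If $\xi_1<\eta$, take $\xi_1'=[\xi_1]_\Lambda$; then both remaining gaps consist of a nonzero multiple of $\Lambda\omega$ followed by $r$.
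\end{proof}

\begin{theorem}\label{thm:measurable}
If the largest cardinal of $\MM\models\GBC^-$ is the limit of $\omega$ measurable cardinals, then some notion of class forcing satisfies the forcing theorem and turns a proper class into a set.
\end{theorem}

\begin{proof}
List $\prod_n\mathcal U_n$ as $\langle\vec A^\alpha\mid\alpha\in\On\rangle$. Recursively choose $x_\alpha\in\Pi$ so that $x_\alpha(n)\in A^\beta_n$ eventually for each $\beta\le\alpha$, and $x_\beta(n)<x_\alpha(n)$ eventually for each $\beta<\alpha$. This is possible because $\alpha+1$ is an increasing union of sets $a_n$ of size less than $\kappa_n$, and we need only attend to $\beta\in a_n$ at coordinate $n$. Let $X$ be the proper class of those $x\in\Pi$ that eventually agree with some $x_\alpha$. Call this $\alpha$ the \emph{norm} $|x|$ of $x$. The class $X_\gamma=\{x\in X\mid|x|<\gamma\}$ is a set.

A code consists of some $\Lambda$ and a quantifier-free formula $\psi_\tau$ for each $\Lambda$-type $\tau$ of a $k$-tuple. It codes the class of $\vec x\in X^k$ that satisfy $\psi_\tau$, where $\tau$ is the $\Lambda$-type of $|\vec x|=\langle|x_1|,\dots,|x_k|\rangle$. We can pass to a common $\Lambda$ for any set of codes, so all closure properties in Lemma \ref{lem:coding} are clear except for projections. For these, it suffices to consider a relation of the form ``$\psi(\vec x,y)$, and $|\vec x|^\frown|y|$ has $\Lambda$-type $\tau$''.

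An \emph{instance of $\psi$ over $\gamma$} is a formula in the variable $y$ and new variables $\vec z$, listed in some order. It arises by substituting for each $x_i$ either an element of $X_\gamma$ or a term $t\cup z_j\res[m,\omega)$ with a fixed $t\in\prod_{n<m}\kappa_n$. Closing off in $\omega$ steps, find $\gamma$ such that for each instance over $\gamma$, Lemma \ref{lem:prikry} is witnessed by some $\vec A^\beta$ with $\beta<\gamma$. Splitting $\tau$ into a set of finer types, we may assume that $\Lambda\ge\gamma$.

\begin{claim*}
There is a quantifier-free $\chi$ such that whenever $|\vec x|^\frown\beta$ has type $\tau$, $\chi(\vec x)$ holds if and only if $\psi(\vec x,y)$ holds for some $y\in X$ of norm $\beta$.
\end{claim*}

\begin{proof}
If $\tau$ says that $\beta<\gamma$, then it determines $\beta$, and we take the disjunction over the set of all $y$ of this norm. If $\tau$ says that $\beta=|x_i|$, we take the disjunction over all finite modifications of $x_i$.

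Otherwise, let $\vec z$ contain one entry of $\vec x$ for each norm $\geq\gamma$ that occurs; the choice of indices depends only on $\tau$. Each $x_i$ is then an element of $X_\gamma$ or a finite modification of some $z_j$. There is only a set of possibilities for these elements and modifications, and each is described by a quantifier-free formula. So we may fix one of them. Then $\psi$ becomes an instance $\psi'(\vec z,y)$ over $\gamma$, whose variables we understand to be ordered by the norms. Take $\vec A$ and $T$ for $\psi'$ as in the choice of $\gamma$. For each $y$ of norm $\beta$, the tuple $\langle\vec z,y\rangle$ follows $\vec A$ from some point on. We claim that $\psi'(\vec z,y)$ holds for some such $y$ if and only if
\[\text{for infinitely many }m\text{, there is }t\text{ with }\langle\vec z\res m,t\rangle\in T.\]
The forward direction follows from Lemma \ref{lem:prikry}. Conversely, pick such $m$ and $t$ with $m$ so large that $\langle\vec z,x_\beta\rangle$ follows $\vec A$ from $m$, and let $y=t\cup x_\beta\res[m,\omega)$. The displayed condition is quantifier-free and does not depend on $\beta$.
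\end{proof}

The projection thus consists of those $\vec x$ that satisfy $\chi$ and for which some $|\vec x|^\frown\beta$ has type $\tau$. By Lemma \ref{lem:karp}, the latter depends only on the $\Lambda\omega$-type of $|\vec x|$, so the projection has a code. Hence $\Sat(X)\in\C$, and Theorem \ref{thm:criterion} applies.
\end{proof}

Both constructions apply to models in which all classes are definable. For the first, take $L_{\omega_1}$ as computed in a countable transitive model of $\ZFC+V=L$. For the second, start from a model with $\omega$ measurable cardinals with limit $\kappa$, let $a\subseteq\kappa$ code $H_\kappa$ and the measures, and take the $H_{\kappa^+}$ of $L[a]$.

\section{When the forcing theorem keeps proper classes from becoming sets}

In this section, $\MM\models\GBC^-$ has a singular largest cardinal $\kappa$, and $\Pow(\lambda)$ is a set for every $\lambda<\kappa$. We work inside $\MM$. Let $\theta=\cf\kappa$. For $\theta\le\lambda<\kappa$ we have $2^\lambda\le\kappa$, and $2^\lambda\ne\kappa$ by K\"onig's theorem. So $\kappa$ is a strong limit, and $H_\kappa$ is a set. Fix a bijection $b\colon H_\kappa\to\kappa$ and a continuous increasing sequence $\langle\kappa_i\mid i<\theta\rangle$ of infinite cardinals with limit $\kappa$. Let $\Tr(M)$ be the satisfaction relation of $\langle M,\in\rangle$ for those $\LL_{\infty,\omega}$-formulae in $M$ that have finitely many free variables. By Tarski's theorem, it is not definable over $M$.

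\begin{definition}
A map $F\colon\Pow(A)^k\to\Pow(B)$ is \emph{Borel} if there is a sequence $\langle\psi_c\mid c\in B\rangle\in M$ of quantifier-free $\LL_A$-formulae with $F(\vec x)=\{c\in B\mid\psi_c(\vec x)\}$ for all $\vec x$. We identify $F$ with such a sequence. A class $X\subseteq\Pow(\kappa)$ \emph{generates} $\Pow(\kappa)$ if there is a set $\{F_t\mid t\in I\}$ of Borel maps with $\Pow(\kappa)=\bigcup_{t\in I}F_t[X]$.
\end{definition}

Borel maps are closed under composition, by substituting formulae, and under pointwise unions of sets of maps. By recursion on the defining formulae, they are therefore closed under iterations of any fixed ordinal length, with unions at limits. Any map that is first-order definable over $H_\kappa$, with its arguments and some fixed subsets of $H_\kappa$ as predicates, is Borel: replace quantifiers by disjunctions over $H_\kappa$.

\begin{lemma}\label{lem:generate}
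If $X$ generates $\Pow(\kappa)$ and $\Sat(X)\in\C$, then $\Tr(M)\in\C$. If $\Tr(M)\in\C$, then $\Sat(\Pow(\kappa))\in\C$.
\end{lemma}

\begin{proof}
Let $F_t$ be given by $\langle\psi_{t,\xi}\mid\xi<\kappa\rangle$. For a formula $\varphi$ and an assignment $u$ of indices in $I$ to its free variables, define $\varphi^u$ by commuting with the connectives and letting $(\xi\in v)^u=\psi_{u(v),\xi}(v)$ and $(\exists v\,\varphi)^u=\bigvee_{t\in I}\exists v\,\varphi^{u[v\mapsto t]}$. Then $X\models\varphi^u[s]$ if and only if $\varphi$ holds in $\Pow(\kappa)$ under the assignment $v\mapsto F_{u(v)}(s(v))$. So $\Sat(\Pow(\kappa))\in\C$.

Using disjunctions and a pairing function, formulae evaluated in $\Pow(\kappa)$ can quantify over elements of $\kappa$ and over relations on $\kappa$. Every set is coded by a well-founded extensional relation on a subset of $\kappa$. Being a code, and equality and membership of the coded sets, are expressible with these quantifiers. This gives $\Tr(M)\in\C$. For the second statement, note that each ordinal is definable in $M$ by an infinitary formula.
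\end{proof}

Our aim is to show that every proper subclass of $\Pow(\kappa)$ generates $\Pow(\kappa)$. For uncountable cofinality, the argument for Silver's theorem \cite{Silver} suffices. S.~Friedman used it in a similar way to compare degrees at $\aleph_{\omega_1}$ \cite{Friedman}.

\begin{lemma}\label{lem:silver}
If $\theta>\omega$ and $\GCH$ holds below $\kappa$, then every proper class $X\subseteq\Pow(\kappa)$ generates $\Pow(\kappa)$.
\end{lemma}

\begin{proof}
Well-order each $\Pow(\kappa_i)$ in type $\kappa_i^+$ by $\le_i$. For $z\subseteq\kappa_i$, fix a map $s_{i,z}$ from $\kappa_i$ onto $\{w\mid w\le_iz\}$. For each partial function $h\in H_\kappa$ on $\theta$ with $h(i)<\kappa_i$, the map
\[F_h(x)=\bigcup_{i\in\dom h}s_{i,x\cap\kappa_i}(h(i))\]
is Borel. Suppose that $y\cap\kappa_i\le_ix\cap\kappa_i$ for stationarily many $i$. Write $y\cap\kappa_i=s_{i,x\cap\kappa_i}(h(i))$ for these $i$. By Fodor's lemma, $h$ is bounded below $\kappa$ on a stationary set, and restricting $h$ to this set gives $y=F_h(x)$. So of any two subsets of $\kappa$, one is the image of the other under some $F_h$. Given $y$, choose $x\in X$ outside the set of all $F_h(y)$. Then $y=F_h(x)$ for some $h$.
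\end{proof}

We now treat arbitrary cofinality. We say that \emph{$0^\#$ exists in $M$} if $M$ contains an elementary embedding $L_\alpha\to L_\beta$ with critical point less than $|\alpha|$. Over $\ZFC$, this agrees with the usual definition; see \cite[Theorem 18.27]{Jech}. Until the end of Lemma \ref{lem:main}, we assume that \emph{$M$ satisfies $V=L$, or $0^\#$ does not exist in $M$}.

The ultrapowers below, and the pressing down argument in Lemma \ref{lem:stop}, come from the proof of Jensen's covering theorem \cite{DJ}, \cite{Mitchell}. Effective forms of that theorem have been used in higher recursion theory \cite{CF}. What we need in addition is a single set of Borel maps that serves all elements of a proper class. We will obtain it from the well-founded parts of ultrapowers that may be ill-founded.

Besides condensation, we use the following results from \cite[\S3]{Jensen}, where $m\ge1$ and parameters are allowed.
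\begin{enumerate}
\item[(J1)] Every $\Sigma_m(J_\zeta)$ relation is uniformized by a $\Sigma_m(J_\zeta)$ function.
\item[(J2)] If $\rho<\zeta$ and some $\Sigma_m(J_\zeta)$ subset of $J_\rho$ is not in $J_\zeta$, then some $\Sigma_m(J_\zeta)$ function maps a subset of $J_\rho$ onto $J_\zeta$.
\end{enumerate}

Let $\mu=2^\theta$, so that $\mu^\omega=\mu\geq\omega_1$ and $\mu^{++}<\kappa$. Call $Y\prec J_\kappa$ \emph{suitable} if $|Y|=\mu$, $\mu+1\subseteq Y$ and $Y\cap\kappa$ is cofinal in $\kappa$. Fix such a $Y$, and let $\pi\colon J_{\bar\kappa}\to J_\kappa$ be the inverse of its collapse. Note that $\bar\kappa<\mu^+$. Let $\langle\eta,n\rangle$ be the lexicographically least pair with $\bar\kappa\le\eta<\mu^{++}$ such that some $\Sigma_{n+1}(J_\eta)$ function maps a subset of an element of $J_{\bar\kappa}$ onto $J_{\bar\kappa}$. If there is no such pair, we call $Y$ \emph{exceptional} and put $\langle\eta,n\rangle=\langle\mu^{++},0\rangle$. If $V=L$, then no $Y$ is exceptional, since $J_{\mu^+}$ contains a map from $\mu$ onto $J_{\bar\kappa}$.

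Call a subset of $J_\eta$ \emph{available} if $n=0$ and it is an element of $J_\eta$, or if $n>0$ and it is $\Sigma_n(J_\eta)$.

\begin{lemma}\label{lem:amenable}
Every available subset $z$ of an element of $J_{\bar\kappa}$ belongs to $J_{\bar\kappa}$.
\end{lemma}

\begin{proof}
Suppose not, and let $z\subseteq J_\rho$ with $\rho<\bar\kappa$. If $z\in J_\eta$, then $z\in J_{\zeta+1}\setminus J_\zeta$ for some $\zeta\in[\bar\kappa,\eta)$, and $z$ is $\Sigma_m(J_\zeta)$ for some $m\geq1$. Otherwise, put $\langle\zeta,m\rangle=\langle\eta,n\rangle$. By (J2), a $\Sigma_m(J_\zeta)$ function maps a subset of $J_\rho$ onto $J_\zeta$, and a restriction of it maps onto $J_{\bar\kappa}$. So $\langle\zeta,m-1\rangle$ contradicts the choice of $\langle\eta,n\rangle$.
\end{proof}

Let $D$ be the set of pairs $\langle a,f\rangle$, where $f$ is an available function with $\dom f\in J_{\bar\kappa}$ and $a\in\pi(\dom f)$. Put
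\[\langle a,f\rangle\mathrel E\langle a',f'\rangle\iff\langle a,a'\rangle\in\pi(\{\langle u,u'\rangle\mid f(u)\in f'(u')\}).\]
Define equality in the same way, and let $N_Y$ be the quotient of $\langle D,E\rangle$. \L o\'s's theorem holds for $\Sigma_n$ and $\Pi_n$ formulae. Indeed, the sets to which $\pi$ is applied lie in $J_{\bar\kappa}$ by Lemma \ref{lem:amenable}. Witnesses for existential quantifiers are chosen by an available function, using (J1) if $n>0$, and the canonical well-order for bounded quantifiers if $n=0$.

The map $\tilde\pi\colon J_\eta\to N_Y$ given by constant functions is $\Sigma_{n+1}$-elementary. For if $[a,f]$ satisfies a $\Pi_n$ formula with parameters in the range of $\tilde\pi$, then the set of $u$ for which $f(u)$ satisfies the corresponding formula is nonempty.

Since $Y$ is cofinal, we may define $e(a)=[a,\mathrm{id}_d]$ for $a\in J_\kappa$, where $d$ is any set with $a\in\pi(d)$. If $[a',f]\mathrel Ee(a)$, then $f'=f\cap(\dom f\times\bigcup d)$ belongs to $J_{\bar\kappa}$ by Lemma \ref{lem:amenable}, and $[a',f]=e(\pi(f')(a'))$. So $e$ is an isomorphism of $J_\kappa$ onto an initial part of $N_Y$, and $\tilde\pi$ extends $e\circ\pi$. We identify the well-founded part of $N_Y$ with its transitive collapse. Let $o(Y)$ be the order type of the maximal well-ordered initial segment of the ordinals of $N_Y$. Below, $\langle S_\nu\mid\nu\in\On\rangle$ is Jensen's auxiliary hierarchy, with $S_{\omega\beta}=J_\beta$.

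\begin{lemma}\label{lem:lift}
Let $Y$ be suitable.
\begin{enumerate}
\item If $\nu<o(Y)$, then $S_\nu$ belongs to the well-founded part of $N_Y$.
\item If the ordinals of $N_Y$ are well-ordered, then every $W\subseteq Y\cap\kappa$ has the form $g[z]$, where $z\in H_\kappa$ and $g\subseteq J_\kappa$ is a function in $J_{o(Y)+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $N_Y$, every ordinal lies in the domain, and every set lies in a term, of a sequence satisfying the $\Sigma_0$ recursion that defines the $S$-hierarchy. For $n>0$, this follows from $\Sigma_2$-elementarity. For $n=0$, it holds because for each $f\in J_\eta$, some initial segment of the hierarchy in $J_\eta$ works for all values of $f$. By induction on $\nu<o(Y)$, the $\nu$-th term of such a sequence is well-founded and equal to $S_\nu$. This proves (1). It also shows that under the assumption of (2), $N_Y=J_\beta$ with $\omega\beta=o(Y)$.

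In this situation, $Y$ is not exceptional. Otherwise $V\neq L$, and $\tilde\pi\res L_{\mu^+}$ would be an elementary embedding into a level of $L$ that moves an ordinal below $\bar\kappa<\mu^+$, so $0^\#$ would exist. Let $h$ be a $\Sigma_{n+1}(J_\eta)$ function from a subset of $d\in J_{\bar\kappa}$ onto $J_{\bar\kappa}$. By $\Sigma_{n+1}$-elementarity, its definition, with the parameters moved by $\tilde\pi$, defines a function $\tilde h$ over $J_\beta$, and $\tilde h(\pi(u))=\pi(h(u))$ for $u\in\dom h$. So $g=\tilde h\cap(\pi(d)\times\kappa)$ is a function in $J_{\beta+1}$ whose range contains $Y\cap\kappa$. Let $z=g^{-1}[W]$. This is a subset of $\pi(d)$, and hence an element of $H_\kappa$.
\end{proof}

The \emph{hull} of $Z\subseteq J_\kappa$ is the set of elements definable in $J_\kappa$ from parameters in $Z$. If the ordinals of $N_Y$ are well-ordered, put $Y^+=Y$. Otherwise, choose an $E$-descending sequence $\langle\langle a_k,f_k\rangle\mid k<\omega\rangle$ of pairs that represent ordinals outside the well-ordered initial segment, always taking the $b$-least possible pair. Let $Y^+$ be the hull of $Y\cup\{a_k\mid k<\omega\}$.

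For $x\subseteq\kappa$, let $W_x=\{b(x\cap\kappa_i)\mid i<\theta\}$, so that $x=\bigcup b^{-1}[W_x]$. Let $Y_0(x)$ be the hull of $(\mu+1)\cup\{\kappa_i\mid i<\theta\}\cup W_x$. For $j<\mu^+$, let $Y_{j+1}(x)=Y_j(x)^+$, and take unions at limits. All these sets are suitable.

\begin{lemma}\label{lem:stop}
For every $x\subseteq\kappa$, there is $j<\mu^+$ such that the ordinals of $N_{Y_j(x)}$ are well-ordered.
\end{lemma}

\begin{proof}
Suppose not. Write $Y_j=Y_j(x)$, and let $\pi_j$ and $\langle a^j_k,f^j_k\rangle$ be the associated objects. Put
\[R^j_k=\pi_j(\{\langle u,u'\rangle\mid f^j_{k+1}(u')\in f^j_k(u)\})\in Y_j,\]
so that $\langle a^j_k,a^j_{k+1}\rangle\in R^j_k$. If $\cf j=\omega_1$, then all $R^j_k$ lie in a single $Y_i$ with $i<j$. By Fodor's lemma, the same $i$ works for $\mu^+$ many $j$. Since $|Y_i|^\omega=\mu$, there are $j<j'$ with $R^j_k=R^{j'}_k$ for all $k$. Each $a^j_k$ lies in $Y_{j'}$, say $a^j_k=\pi_{j'}(u_k)$. Then $f^{j'}_{k+1}(u_{k+1})\in f^{j'}_k(u_k)$ for all $k$, contradicting Foundation.
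\end{proof}

\begin{lemma}\label{lem:borel}
The map $x\mapsto Y_0(x)$ is Borel. For each ordinal $\delta$, there is a Borel map $\Phi_\delta\colon\Pow(H_\kappa)\to\Pow(H_\kappa)$ such that $\Phi_\delta(Y)=Y^+$ for all suitable $Y$ with $o(Y)\le\delta$.
\end{lemma}

\begin{proof}
Forming $W_x$ and taking hulls are first-order over $H_\kappa$, with $b$ and the satisfaction relation of $J_\kappa$ as predicates. This gives the first statement.

For each $\xi<\kappa$, the collapsing map restricted to $Y\cap J_\xi$ is an element of $H_\kappa$. So $\pi$ is uniformly definable over $\langle H_\kappa,\in,Y\rangle$. Since $\eta<\kappa$, the same is true of $\eta$, $n$, $D$, $E$, the equality relation, $e$, and the set $O\subseteq D$ of pairs that represent ordinals. Starting from $\emptyset$, iterate the operation
\[Z\mapsto\{t\in O\mid\text{all $E$-predecessors of $t$ are in }Z\}\]
for $\delta$ steps. The result depends on $Y$ in a Borel way. If $o(Y)\le\delta$, it consists of the pairs that represent ordinals in the well-ordered initial segment. From this set, the $a_k$ and then $Y^+$ are first-order definable.
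\end{proof}

\begin{lemma}\label{lem:main}
Every proper class $X\subseteq\Pow(\kappa)$ generates $\Pow(\kappa)$.
\end{lemma}

\begin{proof}
We first show that for some $j<\mu^+$, the ordinals $o(Y_j(x))$ for $x\in X$ are unbounded. If not, Collection gives a single bound $\delta$ for all $j$. By Lemmata \ref{lem:stop} and \ref{lem:lift}(2), each $x\in X$ then satisfies $W_x=g[z]$ for some $\langle g,z\rangle\in J_{\delta+1}\times H_\kappa$. Since $W_x$ determines $x$, this would make $X$ a set.

Let $j$ be least with this property. By Collection again, there is $\delta$ with $o(Y_i(x))\le\delta$ for all $i<j$ and $x\in X$. So on $X$, the map $x\mapsto Y_j(x)$ agrees with a Borel map, namely $Y_0$ followed by the $j$-th iterate of $\Phi_\delta$. For $t,z\in H_\kappa$ and $x\in X$, let
\[g_t(x)=\{w\in J_\kappa\mid e(w)\mathrel Et\text{ in }N_{Y_j(x)}\},\qquad F_{t,z}(x)=\kappa\cap\bigcup b^{-1}\bigl[g_t(x)[z]\bigr].\]
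Here $g_t(x)$ is read as a relation, and is empty if $t\notin D$. These definitions are first-order in $Y_j(x)$, so they give a set of Borel maps $F_{t,z}$.

Now let $y\subseteq\kappa$ be arbitrary. Lemmata \ref{lem:stop} and \ref{lem:lift}(2), applied to $y$, give $z\in H_\kappa$, an ordinal $\nu$ and a function $g\subseteq J_\kappa$ in $S_\nu$ with $W_y=g[z]$. Choose $x\in X$ with $o(Y_j(x))>\nu$. By Lemma \ref{lem:lift}(1), some $t$ represents $g$ in $N_{Y_j(x)}$. Then $g_t(x)=g$, and $F_{t,z}(x)=y$.
\end{proof}

\begin{theorem}\label{thm:singular}
Suppose that $\MM\models\GBC^-$ has a singular largest cardinal $\kappa$, and that $\Pow(\lambda)$ is a set for all $\lambda<\kappa$. Assume that $M\models V=L$, or that $0^\#$ does not exist in $M$, or that $\cf\kappa>\omega$ and $\GCH$ holds below $\kappa$. Then some notion of class forcing satisfies the forcing theorem and turns a proper class into a set if and only if $\Tr(M)\in\C$.
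\end{theorem}

\begin{proof}
If there is such a forcing, then Theorem \ref{thm:criterion} gives a proper class $X\subseteq\Pow(A)$ with $\Sat(X)\in\C$. Since $A$ injects into $\kappa$, we may assume that $A=\kappa$. By Lemma \ref{lem:silver} or Lemma \ref{lem:main}, $X$ generates $\Pow(\kappa)$. So $\Tr(M)\in\C$ by Lemma \ref{lem:generate}. Conversely, if $\Tr(M)\in\C$, then $\Sat(\Pow(\kappa))\in\C$ by the same lemma, and $\Pow(\kappa)$ is a proper class.
\end{proof}

For instance, compute $L_{\aleph_{\omega+1}}$ in a countable transitive model of $\ZFC+V=L$, and equip it with its definable classes. Over this model, proper classes can be turned into sets, but never by a forcing that satisfies the forcing theorem. Combining our results, we arrive at the following classification.

\begin{corollary}\label{cor:class}
Let $\MM\models\GBC^-$. Suppose that $M\models V=L$, or that $0^\#$ does not exist in $M$ and $\Pow(\lambda)$ is a set whenever $\lambda^+$ exists. Then the following are equivalent.
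\begin{enumerate}
\item Some notion of class forcing satisfies the forcing theorem and turns a proper class into a set.
\item $M$ has a largest cardinal $\kappa$, and either $\kappa$ is regular or $\Tr(M)\in\C$.
\end{enumerate}
If all classes are definable over $M$, then (1) holds exactly if $M$ has a regular largest cardinal.
\end{corollary}

\begin{proof}
If $V=L$, then $\Pow(\lambda)$ is a set whenever $\lambda^+$ exists, by condensation. So in both cases, if there is no largest cardinal, the power set axiom holds and (1) fails. Otherwise, apply Corollary \ref{cor:regular} or Theorem \ref{thm:singular}.
\end{proof}

\section{Open Questions}

Corollary \ref{cor:class} does not cover models in which the power set axiom fails at a cardinal that has a successor. Theorem \ref{thm:luzin} applies to some of these, for example if Martin's axiom for Cohen forcing holds for all sets of dense sets. We do not know what happens in general.

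\begin{question}
Suppose that $\MM\models\GBC^-$, that $\omega_1$ exists and that $\Pow(\omega)$ is a proper class. Is there a notion of class forcing that satisfies the forcing theorem and turns a proper class into a set?
\end{question}

There is also a gap between the assumptions of Theorems \ref{thm:measurable} and \ref{thm:singular}.

\begin{question}
Suppose that all classes of $\MM\models\GBC^-$ are definable, and that its largest cardinal is a singular strong limit. Which large cardinals are needed for there to be a notion of class forcing that satisfies the forcing theorem and turns a proper class into a set?
\end{question}

\end{document}
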